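\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bk}{\mathbf k}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\p}{\partial}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
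\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{Counting periodic points on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of finitely blocked pairs of points in a rational
polygon by a polynomial in the number of sides, whenever the unfolding is
not a torus cover and some angle is not a multiple of $\pi/2$. We also show
that the largest number of periodic points on a genus $g$ translation
surface that is not a torus cover has order $g^2$, and that a
non-arithmetic Veech surface has at most $24(g-1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives uniform bounds on the number of exceptional marked points
for the $GL^+(2,\bR)$ action on translation surfaces. They have the
following consequence for billiards.

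\head{The finite blocking problem.}
Points $x_1,x_2$ of a polygon, possibly equal, are \emph{finitely blocked}
if some finite set not containing them meets every billiard trajectory from
$x_1$ to $x_2$. Trajectories stop at vertices, and our polygons are bounded
by a simple closed curve.

Apisa and Wright \cite[Theorem 1.1]{AW} sorted rational polygons into three
classes. In the Gaussian, Eisenstein and rectangle-tiled polygons, which are
those whose unfolding covers a torus \cite[Proposition 3.11]{AW}, every pair
is finitely blocked. In any other rational polygon each point is finitely
blocked from finitely many points. If moreover some angle is not a multiple
of $\pi/2$, there are finitely many such pairs altogether. We show that these
finite numbers are controlled by the number of sides alone.

\begin{thm}\label{T:poly}
There is an absolute constant $A$ with the following property. Let $P$ be a
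rational polygon with $n$ sides whose unfolding does not cover a torus.
\begin{enumerate}
\item If all angles of $P$ are multiples of $\pi/2$, then each point is
finitely blocked from at most $An^2$ points.
\item Otherwise there is a set $K\subset P$ of at most $n^A$ points such that
any two finitely blocked points $x_1,x_2$ lie in $K$ and are blocked by
$K\setminus\{x_1,x_2\}$. In particular, at most $n^{2A}$ pairs are finitely
blocked.
\end{enumerate}
\end{thm}

The second statement is the harder one, because the genus of the unfolding is
unbounded even when $n=3$. It also leads to a uniform version of Wolecki's
theorem \cite{Wol} that a rational polygon has finitely many unilluminated
pairs. Here no polygon is excluded.

\begin{cor}\label{C:illum}
For every $n$ there is a number $N(n)$ such that, in every rational polygon
with $n$ sides, at most $N(n)$ pairs of distinct non-vertex points fail to be
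joined by a billiard trajectory.
\end{cor}

\head{Periodic points.}
Let $(X,\omega)$ be a translation surface, $\Sigma$ the set of zeros of
$\omega$, and $\cM$ its $GL^+(2,\bR)$ orbit closure, which is an affine
invariant submanifold \cite{EM,EMM}. A point $p\in X\setminus\Sigma$ is
\emph{periodic} if the orbit closure of $(X,\omega,p)$ has the same dimension
as $\cM$. By Eskin, Filip and Wright \cite{EFW} (see \cite[Theorem 1.2]{AW}),
there are finitely many periodic points unless $(X,\omega)$ is a branched
cover of a torus. We determine how large this number can be, up to a
constant factor.

\begin{thm}\label{T:main}
There is an absolute constant $C$ such that a translation surface of genus
$g$ with orbit closure $\cM$, if it is not a torus cover, has at most
$$C\,\frac{\dim\cM}{\rank\cM}\,(g-1)\ \le\ 4Cg^2$$
periodic points. For every $g\ge5$, some surface of genus $g$ that is not a
torus cover has at least $(g-2)(g-4)/2$ periodic points.
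\end{thm}

The \emph{rel} of $\cM$ is $\dim\cM-2\rank\cM$. When it vanishes we obtain a
small explicit constant.

\begin{thm}\label{T:rel0}
If $(X,\omega)$ is not a torus cover and $\cM$ has rel zero, then
$(X,\omega)$ has at most $6(2g-2+|\Sigma|)\le 24(g-1)$ periodic points. This
applies to every non-arithmetic Veech surface.
\end{thm}

Linear growth is best possible here. On a genus $g$ unramified cover of the
regular octagon surface, the regular Weierstrass points have $5(g-1)$
preimages, and these are periodic.

\head{Context.}
For Veech surfaces, finiteness of periodic points is due to Gutkin, Hubert and
Schmidt \cite{GHS} and to M\"oller \cite{Mol}. M\"oller showed that periodic
points are torsion in a factor of the Jacobian. Using work of Buium
\cite{Bui}, he deduced a bound that depends only on $g$ but grows very
rapidly \cite[Corollary 3.6]{Mol}. Shinomiya's bounds \cite{Shi} involve the
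Veech group as well as the genus. For algebraically primitive Veech surfaces
the factor is the whole Jacobian, so the theorem of Looper, Silverman and
Wilms \cite{LSW} gives the bound $16g^2+32g+124$. Theorem \ref{T:rel0}
improves on these. For general orbit closures the proof in \cite{EFW} rests on
equidistribution, and we know of no earlier explicit bound. Periodic points
have been listed exactly in several families, see for example
\cite{Api1,Api2,AW,Fre}; our results do not recover those lists.

The use of orbit closures in the blocking and illumination problems goes back
to Leli\`evre, Monteil and Weiss \cite{LMW}. For triangles whose angles have
prime denominator, a precise result follows from known computations of torsion
points \cite[Theorem 3.12]{AW}. De Winter and Tokarsky \cite{dWT} construct
polygons with $12m$ sides containing $m$ mutually unilluminated points, so
$N(n)$ in Corollary \ref{C:illum} must grow at least quadratically.

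Our starting point is Filip's generalization \cite{Fi2} of M\"oller's torsion
theorem. Turning a torsion condition into a differential equation is Manin's
idea \cite{Man}, and counting its solutions by intersection theory is Buium's
\cite{Bui}. We exploit the further fact that periodic points move along
straight lines in flat coordinates. For polygons we differentiate the Hodge
structure at the unfolding and decompose under its rotational symmetry, as
Mirzakhani and Wright do in \cite{MW}. The final count there is modelled on
results for elliptic curves of Corvaja, Masser and Zannier \cite{CMZ} and of
Jones and Schmidt \cite{JS}.

The exponent $A$ that we obtain is large, and our $N(n)$ is not effective. The
examples in Theorem \ref{T:main} are branched covers.

\begin{prob}
Can $n^A$ be replaced by $An$ in Theorem \ref{T:poly}? Does a surface of genus
$g\ge2$ that covers no translation surface of smaller genus have $O(g)$
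periodic points?
\end{prob}

\head{Organization.}
Section \ref{S:back} recalls the Hodge theory we need. Sections \ref{S:rel0}
and \ref{S:main} prove Theorems \ref{T:rel0} and \ref{T:main}. Section
\ref{S:FB} deduces Theorem \ref{T:poly} and Corollary \ref{C:illum} from a
bound on periodic points of unfoldings, which is established in Section
\ref{S:unfold}.

\section{Background}\label{S:back}

All constants implied by $O(\cdot)$ are absolute. Except in the proof of
Corollary \ref{C:illum}, the surface $(X,\omega)$ has genus $g$ and is not a
torus cover. Fix a zero $z_0\in\Sigma$ and put $e=2g-2+|\Sigma|\le4g-4$.

\subsection{Galois conjugates of the tangent space.}
The orbit of $(X,\omega)$ is dense in $\cM$, so $\cM$ has a single branch
there. Its tangent space $T\subset H^1(X,\Sigma;\bC)$ is therefore preserved
by affine automorphisms. Let $\pr$ be the map from relative to absolute
cohomology. The rank is $r=\frac12\dim\pr(T)$ and the rel is
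$\rho=\dim(T\cap\ker\pr)$, so $\dim T=2r+\rho\le4g-3$.

A small ball $U\subset T$ about the class of $\omega$ parametrizes a family
$\cX\to U$ of marked surfaces $(X_u,\omega_u)$ with $[\omega_u]=u$. Brackets
denote relative cohomology classes. For $\gamma\in H_1(X,\Sigma)$ we write
$\gamma(v)$ for its pairing with a class $v$. We also write $\Sigma$ for the
zero locus of $\omega_u$ in $\cX$.

\begin{thm}[Wright \cite{Wri}, Filip \cite{Fi1,Fi2}]\label{T:Filip}
The smallest field $\bk$ over which $T$ is defined is a totally real number
field. Let $\sigma\in\Aut(\bC)$, $V=T^\sigma$ and $u\in U$.
\begin{enumerate}
\item $\pr(V)$ is the sum of its intersections with $H^{1,0}(X_u)$ and
$H^{0,1}(X_u)$. If $\sigma$ is non-trivial on $\bk$, then
$\pr(V)\cap\pr(T)=0$.
\item If a holomorphic one-form $\eta$ on $X_u$ has absolute class in
$\pr(V)$, then $[\eta]\in V$.
\end{enumerate}
\end{thm}

Part (2) restates the twisted torsion theorem
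\cite[Theorem 1.3 and Remark 1.5]{Fi2}. Indeed, that theorem lifts each
$\bk$-linear combination of zeros that annihilates $T\cap\ker\pr$ to a relative
cycle $\gamma$ with coefficients in $\bk$, such that for every $\sigma$ the
cycle $\gamma^\sigma$ annihilates the holomorphic forms in $\pr(T^\sigma)$. In
particular $\gamma$ annihilates the forms $\omega_u$, and hence $T$. So the
cycles $\gamma^\sigma$ cut out $V$ inside $\pr^{-1}\pr(V)$, which gives (2).
The theorem holds for orbit closures with marked points too, as one sees by
passing to a cover branched over them.

It follows that the holomorphic forms on $X_u$ with class in $V$ make up a
holomorphic vector bundle $E_u$ of rank $r$, and that
$$V=E_u\oplus\overline{E_u}\oplus(V\cap\ker\pr).$$
If $r=1$ and $\bk=\bQ$, the absolute periods of $\omega$ form a lattice and
$(X,\omega)$ covers a torus. Thus $r\ge2$ or $\bk\ne\bQ$.

\subsection{Periods of periodic points.}

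\begin{lem}\label{L:ell}
Let $p$ be periodic, and fix a path from $z_0$ to $p$. After shrinking $U$,
the point $p$ extends to a holomorphic section $p(u)$ of $\cX\to U$, and there
are a real linear functional $\ell$ on $T$ and a linear functional
$\ell^\sigma$ on $T^\sigma$ such that
$$\int_{z_0}^{p(u)}\omega_u=\ell(u),\qquad
\int_{z_0}^{p(u)}\eta=\ell^\sigma([\eta])\quad\text{for all }\eta\in E_u.$$
If $\sigma$ is the identity then $\ell^\sigma=\ell$.
\end{lem}

\begin{proof}
Let $T'\subset H^1(X,\Sigma\cup\{p\};\bC)$ be tangent to the orbit closure of
$(X,\omega,p)$. Since $p$ is periodic, the restriction map $T'\to T$ is an
isomorphism (see \cite[Section 2]{AW}). This gives the section. Define $\ell$
by inverting the isomorphism and evaluating on the path, and define
$\ell^\sigma$ in the same way from $T'^\sigma\to T^\sigma$. The last identity
holds because, by Theorem \ref{T:Filip} applied to $T'$, the class of $\eta$
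relative to $\Sigma\cup\{p(u)\}$ lies in $T'^\sigma$.
\end{proof}

In the next two sections $\cP$ is an arbitrary finite set of periodic points,
and $U$ is so small that their sections are defined, disjoint, and disjoint
from $\Sigma$. It suffices to bound $|\cP|$, so finiteness is reproved along
the way.

\section{Proof of Theorem \ref{T:rel0}}\label{S:rel0}

We view a periodic point, together with its velocity along a Teichm\"uller
disk, as a point of a ruled surface. We first show that few such points can
lie on a curve of small degree, and then we produce the curve.

\subsection{Slopes.}
Fix $u_0\in U$ and put $v_0=\overline{u_0}\in T$. Let $\Delta$ be a small disk
of parameters $t$ for the points $u_0+tv_0$; we shrink it whenever convenient.
Let $\cX_\Delta\to\Delta$ be the restricted family, with fibers
$(X_t,\omega_t)$.

A \emph{flat coordinate} $z$ is an integral of $\omega_t$ starting at a zero.
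Two flat coordinates differ by $a+t\bar a$, where $a$ is a relative period of
$u_0$. The \emph{slope bundle} is the affine line bundle over
$\cX_\Delta\setminus\Sigma$ with local coordinates $(t,z,\xi)$, glued by
$$(z,\xi)\mapsto(z+a+t\bar a,\ \xi+\bar a).$$
It carries the globally defined vector field
$$D=\p_t+\xi\,\p_z .$$
By Lemma \ref{L:ell}, a periodic point is given by $z=\ell(u_0)+t\ell(v_0)$.
Setting $\xi=\ell(v_0)$ we obtain an integral curve of $D$, which we call the
\emph{lift} of the periodic point.

\begin{defn}
A \emph{model} consists of a $\bP^1$-bundle $\pi:\cY\to\cX_\Delta$, a section
$H$, a curve $\cZ\subset\cX_\Delta$ containing $\Sigma$ and containing no
$X_t$, and an identification of $\cY\setminus H$ with the slope bundle over
the complement of $\cZ$. We require $\xi$ to be meromorphic on $\cY$ for every
local flat coordinate, including those centered at a zero.
\end{defn}

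\begin{ex}\label{E:log}
Near a zero of order $m$, write the centered flat coordinate as $z=w^{m+1}$,
and extend the slope bundle over the zero using the coordinates $(t,w,\xi/z)$.
Adding a section $H$ at infinity gives the \emph{logarithmic model}, with
$\cZ=\Sigma$. Since
$$Dw=\frac{w}{m+1}\,\frac{\xi}{z},\qquad D\Big(\frac\xi z\Big)=-\Big(\frac\xi z\Big)^2,$$
the field $D$ is holomorphic except for a simple pole along $H$. Over $X_t$,
the complement of $H$ is a torsor under the line bundle of vector fields
vanishing on $\Sigma$. The normal bundle of $H$ is the dual line bundle, so
$H$ has self-intersection $e$ on the ruled surface over $X_t$.
\end{ex}

\begin{lem}\label{L:noinv}
In any model, let $\cC\ne H$ be an irreducible hypersurface that maps onto
$\Delta$ and does not lie over $\cZ$. Then $D$ is not everywhere tangent to
$\cC$.
\end{lem}

\begin{proof}
If $\cC$ is the preimage of a curve $z=z_1(t)$, then
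$D(z-z_1(t))=\xi-\dot z_1(t)$ is not identically zero on $\cC$. So suppose
that $\cC$ maps onto $\cX_\Delta$ and that $D$ is tangent to it. Then $\xi$ is
a multivalued meromorphic function on the normalization of $\cC$. Where
$(t,z)$ are coordinates on $\cC$, tangency means that
$$\p_t\xi+\xi\,\p_z\xi=0.$$

For general $t$, the fiber $\Gamma_t$ of the normalization is a smooth compact
curve, each of whose components covers $X_t$. Suppose $\xi$ has a pole on
$\Gamma_t$ for general $t$. At a general point of the polar curve there is a
Puiseux expansion
$$\xi=c(t)\,(z-z_1(t))^{-\alpha}+\cdots,\qquad\alpha>0,\quad c(t)\neq0.$$
Then $\xi\,\p_z\xi$ has a pole of order exactly $2\alpha+1$ in $z-z_1(t)$,
while $\p_t\xi$ has a pole of order at most $\alpha+1$. This is impossible.

Hence $d\xi$ is a holomorphic one-form on $\Gamma_t$. By the gluing rule, its
cohomology class is the pullback of $v_0$. But the cup product of $v_0$ with
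$[\omega_t]=u_0+tv_0$ is non-zero, while two holomorphic forms on $\Gamma_t$
have cup product zero.
\end{proof}

\begin{lem}\label{L:count}
Consider a model in which $H$ has self-intersection $h\ge0$ over each $X_t$.
Let $B,B_1$ be effective divisors supported on $\cZ$, of degrees
$\beta,\beta_1$ on $X_t$. Suppose that the poles of $D$ are bounded by
$H+\pi^*B_1$, and that $\Psi\ne0$ is a meromorphic function on $\cY$ with
poles bounded by $dH+\pi^*B$. Then at most
$$d(d+1)h+(2d+1)\beta+d\beta_1$$
points of $\cP$ have sections that avoid $\cZ$ and lifts on which $\Psi$
vanishes.
\end{lem}

\begin{proof}
Regard $\Psi$ as a section of $\cO(dH+\pi^*B)$. Let $\cC$ be the reduced union
of those components of its zero divisor to which Lemma \ref{L:noinv} applies.
It contains the lifts in question. If $G$ is a local equation of $\cC$, the
restrictions of $DG$ to $\cC$ glue to a section of $\cO(\cC+H+\pi^*B_1)$. This
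section vanishes on the lifts, because they are integral curves of $D$. By
Lemma \ref{L:noinv} it does not vanish on any component of $\cC$.

Restrict to the ruled surface over a general $X_t$, and let $L$ be the class of
its ruling. The curve $\cC_t$ is numerically $aH+bL$ for some $a\geq 0$ and
$b$. The number of lifts is at most
$$\cC_t\cdot(\cC_t+H+\beta_1L)=(2a+1)(ah+b)-a^2h+a\beta_1.$$
The class $dH+\beta L-\cC_t$ is effective, and $L$ and $H$ are nef. Hence
$a\le d$ and $ah+b\le dh+\beta$. The number of lifts is therefore at most
$(2a+1)(dh+\beta)-a^2h+a\beta_1$. This is non-decreasing in $a\in[0,d]$, and
its value at $a=d$ is the stated bound.
\end{proof}

\subsection{Picard--Fuchs equations.}\label{SS:PF}
If $\bk\ne\bQ$, choose $\sigma$ non-trivial on $\bk$, and put $V^0=T^\sigma$
and $r'=r$. If $\bk=\bQ$, let $\sigma$ be the identity, let $V^0\subset T$
consist of the classes having zero cup product with $u_0$ and $v_0$, and put
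$r'=r-1$. In both cases $r'\ge1$ and $\dim V^0=2r'+\rho$. The spaces
$E^0_t=E_{u_0+tv_0}\cap V^0$ form a holomorphic bundle of rank $r'$ over
$\Delta$, and they contain no non-zero multiple of $\omega_t$. Choose a frame
$\eta_1,\dots,\eta_{r'}$ and put $F_a=\int_{z_0}^x\eta_a$, a multivalued
holomorphic function on $\cX_\Delta$.

\begin{lem}\label{L:PF}
Let $c_{ia}(t)$, for $0\le i\le j$ and $1\le a\le r'$, be holomorphic
functions, not all zero, with
\begin{equation}\label{E:PF}
\sum c_{ia}\,\p_t^i[\eta_a]=0.
\end{equation}
Then $\Psi=\sum c_{ia}D^iF_a$ is a non-zero single-valued function on the
logarithmic model, has poles bounded by $jH$, and vanishes on the lift of every
periodic point.

If the $c_{ia}$ are constants, not all zero, and \eqref{E:PF} holds only at
$t=0$, then the same conclusions hold on the ruled surface over $X_0$.
\end{lem}

\begin{proof}
Two branches of $F_a$ differ by $\gamma([\eta_a])$ for a loop $\gamma$, and $D$
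acts on functions of $t$ as $\p_t$. So \eqref{E:PF} makes $\Psi$
single-valued. On the lift of a periodic point we have
$F_a=\ell^\sigma([\eta_a])$ by Lemma \ref{L:ell}, and $D$ is differentiation
along the lift. So \eqref{E:PF} makes $\Psi$ vanish there. The bound on the
poles follows from Example \ref{E:log}.

Let $i$ be the largest index for which some $c_{ia}$ is non-zero. Then $i\ge1$,
since the $\eta_a$ are independent. The coefficient of $\xi^i$ in $\Psi$ is
$\p_z^{i-1}f$, where $f=\sum_ac_{ia}\eta_a/\omega_t$ is a non-constant
meromorphic function on the general fiber. No $z$-derivative of such a function
vanishes identically, since otherwise $\omega_t$ would be the differential of a
meromorphic function. Hence $\Psi\ne0$. The same argument proves the last
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rel0}]
When $\rho=0$, the $3r'$ holomorphic functions $\p_t^i[\eta_a]$ with $i\le2$
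take values in a space of dimension $2r'$. So \eqref{E:PF} has a solution with
$j=2$. Lemma \ref{L:count} with $d=2$, $h=e$ and $\beta=\beta_1=0$ gives
$|\cP|\le6e$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

For general $\rho$ the argument above works with $j=2+\lfloor\rho/r'\rfloor$
and gives $|\cP|\le j(j+1)e$, which can be cubic in $g$. To do better we
differentiate in all directions of $U$, and then eliminate the additional
unknowns by linear algebra.

\subsection{The first order equation.}
If $r\ge2$, let $\sigma$ be the identity and let $\eta$ be any holomorphic
section of $E$ over $U$. If $r=1$, let $\sigma$ be non-trivial on $\bk$ and let
$\eta$ be a nowhere zero section of the line bundle $E$. In that case we take
$\eta$ homogeneous of degree one in $u$, as we may since $E_{cu}=E_u$. Put
$$z=\int_{z_0}^x\omega_u,\qquad F=\int_{z_0}^x\eta,\qquad f=\frac{\eta}{\omega_u},
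\qquad Av=\p_v[\eta].$$
Here $\p_v$ is the derivative in the direction $v\in T$, with $z$ held fixed
when it is applied to a function on $\cX$. A prime will denote $\p_z$. Thus
$A=A(u)$ is a linear map $T\to T^\sigma$. When $r=1$, homogeneity gives
$Au=[\eta]$.

The divisor $Z_\omega=\dv(\omega_u)+\Sigma$ has degree $e>2g-2$ on each fiber,
so $H^1(\cX,\cO(Z_\omega))=0$. Hence for each $v\in H^1(X,\Sigma;\bC)$ there
is a multivalued meromorphic function $s_v$ on $\cX$, with poles bounded by
$Z_\omega$, that increases by $\gamma(v)$ along each loop $\gamma$. We choose
$s_v$ linear in $v$. For $v\in T$, the vector field
$$Y_v=\p_v+s_v\,\p_z$$
does not depend on the branch of $z$, and has poles bounded by $2Z_\omega$.

Let $Z=Z_\omega$ if $r\ge2$. If $r=1$, let $Z$ be $Z_\omega$ plus the divisors
of zeros of $f$ and $f'$. In both cases $Z$ has degree $O(g)$ on each fiber.
Call a meromorphic function on $\cX$ \emph{tame} if its poles are bounded by
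$cZ$, where $c$ is an absolute constant that we allow to increase finitely many
times. Sums and products of tame functions are tame, as are their derivatives
by $\p_z$ and $Y_v$. The functions
$$f,\qquad s_v',\qquad Y_vs_{v_1},\qquad Y_vF-s_{Av}$$
are single-valued and tame. When $r=1$, so are $1/f$ and $1/f'$.

We will choose a point $u_0\in U$, subject to genericity conditions that do not
involve $\cP$. We then discard the $O(g)$ points of $\cP$ whose sections meet
$Z$ over $u_0$, and shrink $U$ about $u_0$ so that the others avoid $Z$. For
$p\in\cP$ define functions of $u$ by
$$\delta(v)=\ell(v)-s_v(p)\quad(v\in T),\qquad
\delta^\sigma(v)=\ell^\sigma(v)-s_v(p)\quad(v\in T^\sigma),$$
using the branch given by the path to $p$. The derivative of a function
$\varphi$ along the section $p$, in the direction $v$, is
$Y_v\varphi+\varphi'\delta(v)$.

We write $\equiv$ when the two sides differ by the value at $p(u)$ of a tame
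function that is independent of $p$ and linear in the vector arguments. For a
constant vector $v_1$ we have
\begin{equation}\label{E:dd}
\p_v\big(\delta(v_1)\big)\equiv-s_{v_1}'\,\delta(v),\qquad
\p_v\big(\delta^\sigma(v_1)\big)\equiv-s_{v_1}'\,\delta(v).
\end{equation}
Differentiating $F(p(u))=\ell^\sigma([\eta])$ gives
$\ell^\sigma(Av)=Y_vF+f\delta(v)$, and so
\begin{equation}\label{E:first}
\delta^\sigma(Av)\equiv f\,\delta(v)\qquad\text{for all }v\in T.
\end{equation}

Over the disk $\Delta$ through $u_0$, the function $y=\xi-s_{v_0}$ is a global
meromorphic coordinate on the fibers of the slope bundle. It equals
$\delta(v_0)$ on the lift of $p$.

\begin{lem}\label{L:tamecount}
Let $\lambda=ay+b$, where $a$, $b$ and $1/a$ are tame, and let $d,j\geq1$.
Suppose that a non-zero polynomial of degree at most $d$ in $\lambda$, whose
coefficients are meromorphic on $\cX_\Delta$ with poles bounded by $jcZ$,
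vanishes on the lifts of all points of $\cP$. Then $|\cP|=O(djg)$.
\end{lem}

\begin{proof}
On $\cX_\Delta\times\bP^1$ with fiber coordinate $y$ we have
$$D=Y_{v_0}+y\,\p_z-(Y_{v_0}s_{v_0}+y\,s_{v_0}')\,\p_y.$$
So $y$ is linear and $D\lambda$ is at most quadratic in $\lambda$, with tame
coefficients. Therefore $\cX_\Delta\times\bP^1$ with fiber coordinate $\lambda$
is a model with $h=0$ and $\beta_1=O(g)$. Apply Lemma \ref{L:count} with
$\beta=O(jg)$.
\end{proof}

\begin{lem}\label{L:mult}
Let $1\le m\le\dim T$. Suppose $A_1,\dots,A_m:U\to\End(T)$ are holomorphic and
$\kappa_1,\dots,\kappa_m$ are tame, with
$\delta(A_iv)\equiv\kappa_i\,\delta(v)$ for all $v\in T$. If
$1,\kappa_1,\dots,\kappa_m$ are linearly independent on $X_{u_0}$, then
$|\cP|=O(g\dim T/m)$.
\end{lem}

\begin{proof}
Put $j=\lceil\dim T/m\rceil$. The span of $1,\kappa_1,\dots,\kappa_m$ realizes
$m+1$ different orders of vanishing at a point of $X_{u_0}$. So the monomials
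of degree at most $j$ in the $\kappa_i$ span a space realizing at least
$jm+1>\dim T$ different orders. Choose $\dim T+1$ such monomials $\kappa^I$
that are independent on $X_{u_0}$, and hence on nearby fibers. Let $A_I$ be the
corresponding products of the $A_i$, taken in any order.

Iterating the hypothesis gives $\delta(A_Iv_0)=\kappa^Iy+h_I$ on the lifts,
where $h_I$ is independent of $p$ and has poles bounded by $jcZ$. There are
holomorphic functions $c_I(t)$, not all zero, with $\sum c_IA_Iv_0=0$. Then
$$\Big(\sum c_I\kappa^I\Big)y+\sum c_Ih_I$$
is non-zero and vanishes on the lifts. Apply Lemma \ref{L:tamecount} with
$d=1$.
\end{proof}

\subsection{The upper bound.}
We show that $|\cP|=O(g\dim T/r)$ in each of three cases.

\head{Case 1: $r\ge2$.}
Complete $\omega_u$ to a frame of $E$ by sections $\eta_1,\dots,\eta_{r-1}$.
Since $\delta^\sigma=\delta$, equation \eqref{E:first} for these sections is
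the hypothesis of Lemma \ref{L:mult}, with $m=r-1\ge r/2$.

\head{Case 2: $r=1$, and $A$ is invertible at some point $u_0$.}
Let $\dot A$ be the derivative of $A$ along $\Delta$, and put
$A_1=A^{-1}\dot A$. Differentiate \eqref{E:first} along $\Delta$ with $v$
constant. By \eqref{E:dd}, the difference
$\delta^\sigma(\dot Av)-(Df)\,\delta(v)$ is a polynomial of degree at most one
in $y$, with tame coefficients independent of $p$. By \eqref{E:first} again,
$\delta^\sigma(\dot Av)\equiv f\,\delta(A_1v)$. Put
$$\lambda=\frac{Df}{f}=\frac{f'}{f}\,y+\frac{Y_{v_0}f}{f}.$$
Dividing by $f$, we find that on the lifts
$$\delta\big((A_1-\lambda)v\big)=h_0(v)+h_1(v)\,\lambda,$$
where $h_0(v)$ and $h_1(v)$ are tame, linear in $v$, and independent of $p$.
Substitute $v=\adj(A_1-\lambda)v_0$, where $\adj$ is the adjugate. The left
side becomes $\det(A_1-\lambda)\,y$, which has degree exactly $\dim T+1$ in
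$\lambda$. The right side becomes a polynomial of degree at most $\dim T$. Both
have tame coefficients. Lemma \ref{L:tamecount}, applied to their difference
with $j=1$, gives $|\cP|=O(g\dim T)$.

\head{Case 3: $r=1$, and $A$ is nowhere invertible.}
Near a general point there is a nowhere zero holomorphic vector field $v=v(u)$
with $Av=0$. Equation \eqref{E:first} says that $\delta(v)$ is the value at $p$
of the tame function
$$\varphi=-\frac{Y_vF}{f}=-\frac{\p_vF}{f}-s_v.$$
Differentiating in a direction $v_1$ and using \eqref{E:dd}, we get
$$\delta(\p_{v_1}v)\equiv\kappa\,\delta(v_1),\qquad\text{where}\quad
\kappa=\varphi'+s_v'=-\Big(\frac{\p_vF}{f}\Big)'.$$
If $\kappa$ is non-constant on the general fiber, Lemma \ref{L:mult} with $m=1$
finishes the proof.

Suppose instead that $\kappa$ depends only on $u$. Then
$\p_vF=-(\kappa z+c)f$ for some function $c(u)$. Continue this identity along
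a path $\gamma$ from $z_0$ to a zero of order $m$. Near the end of the path we
have expansions
$$z=\gamma(u)+w^{m+1},\qquad F=\gamma([\eta])+\sum_{l\ge1}c_l(u)w^l.$$
Since $\gamma(Av)=0$, the identity reads
$$\sum_{l\ge1}(\p_vc_l)\,w^l=\big(\gamma(v)-\kappa\gamma(u)-c-\kappa w^{m+1}\big)f.$$
Let $l_0$ be the least index for which $c_{l_0}$ is not identically zero. For
general $u$ the function $f$ has order exactly $l_0-m-1$ in $w$, while the left
side has order at least $l_0$. Hence $\gamma(v)=\kappa\gamma(u)+c$. The trivial
path gives $c=0$. The paths $\gamma$ generate $H_1(X,\Sigma)$, so $v=\kappa u$.
Now $0=Av=\kappa[\eta]$ forces $v=0$, a contradiction.

This proves the upper bound in Theorem \ref{T:main}.

\subsection{The lower bound.}
Let $g\ge5$, $d=\lceil g/2\rceil$ and $b=2(g-1-d)$. Take a connected degree $d$
cover $(X,\omega)$ of the regular octagon surface that is simply branched over
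$b$ regular points. It has genus $g$. Its absolute periods do not form a
lattice, so it is not a torus cover.

Let $p$ be one of the $(d-2)b$ unramified preimages of the branch points.
Consider the condition that some degree $d$ translation covering onto a genus
two surface sends the marked point to the image of a zero. It is closed and
$GL^+(2,\bR)$ invariant, so it holds on the orbit closure of $(X,\omega,p)$. By
the theorem of de Franchis, finitely many points of a given surface satisfy it.
So this orbit closure has finite fibers over $\cM$, and $p$ is periodic. Since
$(d-2)b\ge(g-2)(g-4)/2$, Theorem \ref{T:main} is proved. \qed

\section{The finite blocking problem}\label{S:FB}

From now on $\cP$ is the set of all periodic points of $(X,\omega)$.

\subsection{Translation surfaces.}
Let $\pi_X:X\to X_{\min}$ be the translation covering onto a surface of least
genus \cite{Mol}; this genus is at least two. The surface $X_{\min}$ has at
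most one involution $J$ negating its one-form. Let $\pi_Q$ be $\pi_X$ followed
by the quotient by $J$ if $J$ exists, and $\pi_Q=\pi_X$ otherwise
\cite[Lemma 3.3]{AW}. By Riemann--Hurwitz, $\deg\pi_Q\le2g-2$.

\begin{thm}[{\cite[Theorem 3.6, Lemma 3.8 and Theorem 3.16]{AW}}]\label{T:AW}
Let $x_1,x_2\in X$ be finitely blocked, with minimal blocking set $B$. If both
lie in $\cP\cup\Sigma$, then $B\subset\cP$. Otherwise $\pi_Q(x_1)=\pi_Q(x_2)$,
and $B$ lies in the union of $\cP$ with the fiber of $\pi_Q$ through $x_1$.
\end{thm}

With Theorem \ref{T:main} this immediately gives the following.

\begin{cor}\label{C:surface}
On a translation surface of genus $g$ that is not a torus cover, each point is
finitely blocked from $O(g^2)$ points, and every minimal blocking set has
$O(g^2)$ elements.
\end{cor}

\subsection{Polygons.}\label{SS:poly}
Let $P$ be a rational polygon with angles $\alpha_i\pi$, $1\le i\le n$. Let
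$q_i\ge2$ be the denominator of $\alpha_i$, and let $k$ be the least common
multiple of the $q_i$. The unfolding $(X,\omega)$ consists of $2k$ copies of
$P$. It has an automorphism $R$ of order $k$ with $R^*\omega=\zeta\omega$,
where $\zeta=e^{2\pi i/k}$, and $X/\langle R\rangle$ is the sphere obtained by
doubling $P$.

Let $\Sigma'\supset\Sigma$ be the set of lifts of vertices. The group
$\langle R\rangle$ acts freely off $\Sigma'$, and a lift of the $i$-th vertex
has stabilizer of order $q_i$. Adding up cone angles gives
$$2g-2+|\Sigma'|=k(n-2).$$
The set $\cP$ is invariant under $R$. We prove the following in the next
section.

\begin{thm}\label{T:unfold}
If $k\ge3$ and $(X,\omega)$ is not a torus cover, then $\cP$ consists of
$O(n^{71})$ orbits of $\langle R\rangle$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:poly}]
If $x_1,x_2\in P$ are finitely blocked, then so is any lift of $x_1$ from any
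lift of $x_2$: use $\Sigma'$ and the lifts of the blocking set. If $k=2$ then
$g<n$, and (1) follows from Corollary \ref{C:surface}.

Let $k\ge3$. The rotation $R$ descends to an automorphism $R_{\min}$ of
$X_{\min}$ that multiplies the one-form by $\zeta$ \cite[Remark 3.4]{AW}. It
commutes with $J$, since $J$ is unique. So
$$\Lambda=\{x\in X:\pi_Q(Rx)=\pi_Q(x)\}$$
is an $R$-invariant union of fibers of $\pi_Q$. Each point of $\pi_X(\Lambda)$
is fixed by $R_{\min}$ or $JR_{\min}$, and neither is the identity because
$\zeta\ne\pm1$. A non-trivial automorphism of a surface of genus $g'\ge2$ has
at most $2g'+2\le6(g'-1)$ fixed points. By Riemann--Hurwitz,
$$|\Lambda|\le12(g-1)\le6k(n-2).$$
Let $K$ be the image in $P$ of $\cP\cup\Sigma'\cup\Lambda$. Theorem
\ref{T:unfold} gives $|K|=O(n^{71})$.

Suppose $x_1,x_2$ are finitely blocked, and take any lifts
$\tilde x_1,\tilde x_2$. If one of them, say $\tilde x_1$, is not in
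$\cP\cup\Sigma$, then neither is $R\tilde x_1$. Theorem \ref{T:AW} then gives
$\pi_Q(\tilde x_1)=\pi_Q(\tilde x_2)=\pi_Q(R\tilde x_1)$, so the fiber of
$\pi_Q$ through both lifts lies in $\Lambda$. In all cases, then, the two lifts
and their minimal blocking sets project into $K$. Finally, any trajectory from
$x_1$ to $x_2$ contains a trajectory from $x_1$ to $x_2$ whose interior avoids
both points. Lifting the latter shows that it meets $K\setminus\{x_1,x_2\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:illum}]
If $k\notin\{2,3,4,6\}$, the unfolding is not a torus cover
\cite[Proposition 3.11]{AW}, and Theorem \ref{T:poly}(2) applies.

Otherwise the unfolding, with $\Sigma'$ marked, lies in one of finitely many
strata depending only on $n$. Mark two further points, and let $\cN$ be the
locus where they are joined by no straight segment avoiding $\Sigma'$. As in
\cite{LMW}, this locus is closed and $GL^+(2,\bR)$ invariant. It is therefore a
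finite union of affine invariant submanifolds \cite{EMM}, and so it is
algebraic \cite{Fi2}.

Consider the triples $(X,\omega,\Sigma')$ in these strata, equipped with a
group $G$ of $2k$ holomorphic or antiholomorphic automorphisms. They are
parametrized by a semialgebraic set, since automorphisms act linearly or
antilinearly on a pluricanonical model. Over it lies the semialgebraic family
of sets of pairs $(x_1,x_2)$, in distinct $G$-orbits off $\Sigma'$, such that
$$(X,\omega,\Sigma',\gamma_1x_1,\gamma_2x_2)\in\cN\quad\text{for all }
\gamma_1,\gamma_2\in G.$$
For an unfolding with its dihedral group, this set consists of the lifts of the
pairs to be counted. It is finite by \cite[Theorem 1.1]{Wol}. The finite
members of a semialgebraic family have bounded cardinality.
\end{proof}

\section{Proof of Theorem \ref{T:unfold}}\label{S:unfold}

We keep the notation of Section \ref{SS:poly}, and use the disk of Section
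\ref{S:rel0} with $u_0=[\omega]$. The rotation will give a Picard--Fuchs
relation whose order is bounded in terms of $n$. It holds only at $t=0$, so
Lemma \ref{L:count} is not available. Instead we use that $\ell$ is real, which
means that at $t=0$ the lift of a periodic point has $\xi=\bar z$.

The divisor $B=\dv(\omega)+\Sigma'$ has degree $k(n-2)>2g-2$, so
$H^1(X,\cO(B))=0$. Hence there is a smooth function $y$ on $X\setminus\Sigma'$
that is locally of the form
$$y=\bar z-s,$$
with $s$ meromorphic and with poles bounded by $B$. By averaging we arrange
that $R^*y=\zeta^{-1}y$. The meromorphic form $ds$ is globally defined on $X$.

\subsection{An equation of bounded degree.}

\begin{lem}\label{L:eq}
There are integers $j=O(n^3)$ and $c$, and meromorphic functions
$b_0,\dots,b_j$ on $X$, not all zero, with poles bounded by $2jB$ and
$R^*b_l=\zeta^{c+l}b_l$, such that $\psi=\sum b_ly^l$ vanishes on
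$\cP\setminus\Sigma'$.
\end{lem}

\begin{proof}
Let $V^0$ and $E^0_t$ be as in Section \ref{SS:PF}. Since $R^*$ is rational and
preserves $T$, it preserves $V^0$. We say that an eigenvector of $R^*$ has
\emph{weight} $\chi$ if its eigenvalue is $\zeta^\chi$.

\head{Step 1: The weights on $V^0\cap\ker\pr$.}
We claim that if $k$ is even, then all weights on $T$, and hence on $V^0$, are
odd. Consider the finite group of automorphisms of $X$ that send $\omega$ to
$\pm\omega$. For $u$ near $[\omega]$, the corresponding group of
$(X_u,\omega_u)$ is the subgroup of elements that multiply $u$ by the same
sign. The order of the group is constant along the orbit of $(X,\omega)$, which
is dense. So $R^{k/2}$ negates every $u\in U$, as claimed.

Now $\ker\pr$ is a quotient of the permutation representation $\bC^\Sigma$, so
each of its weights is divisible by some $q_i$. For a weight that occurs on
$V^0$, this $q_i$ is odd, either by the claim or because $k$ is odd. For each
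odd $q_i$ choose a prime factor, and let $q$ be the product of the distinct
primes chosen. Then $q$ is an odd divisor of $k$ with at most $n$ prime
factors, and no weight on $V^0\cap\ker\pr$ is coprime to $q$.

\head{Step 2: A relation at $t=0$.}
Put $W=\overline{E_0^0}\oplus(V^0\cap\ker\pr)$, an $R^*$-invariant complement
to $E^0_0$ in $V^0$. By Step 1, the eigenvectors in $W$ of weight coprime to
$q$ span a space of dimension at most $r'$.

Choose an eigenbasis $\eta_a(0)$ of $E_0^0$, with weights $\chi_a$. Extend it to
the unique frame of $E^0_t$ with $[\eta_a(t)]-[\eta_a(0)]\in W$. Since
$$R^*(\omega+t\bar\omega)=\zeta(\omega+\zeta^{-2}t\bar\omega),$$
the map $R^*$ sends $E^0_t$ to $E^0_{\zeta^{-2}t}$. By uniqueness,
$R^*[\eta_a(t)]=\zeta^{\chi_a}[\eta_a(\zeta^{-2}t)]$. So for $i\ge1$ the vector
$\p_t^i[\eta_a](0)$ lies in the weight $\chi_a-2i$ eigenspace of $W$.

By Iwaniec's bound for Jacobsthal's function \cite{Iwa}, there is a number
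$j_0=O((n\log n)^2)$ such that any $j_0$ consecutive integers include one
coprime to $q$. Put $j=2j_0$. As $q$ is odd, for each $a$ there are at least
two $i\in[1,j]$ with $\chi_a-2i$ coprime to $q$. This gives $2r'$ derivatives
lying in a space of dimension at most $r'$. So \eqref{E:PF} holds at $t=0$ for
some constants $c_{ia}$, not all zero.

\head{Step 3: The function $\psi$.}
Lemma \ref{L:PF} gives a non-zero function $\Psi$ on the logarithmic model over
$X$ that vanishes at the lifts of periodic points. Expand it as
$\Psi=\sum_{l\le j}b_l(\xi-s)^l$. Near a zero of $\omega$, the function $\Psi$
is a polynomial of degree at most $j$ in $\xi/z$ with holomorphic coefficients,
and elsewhere it is such a polynomial in $\xi$. Both $1/z$, for $z$ centered at
a zero, and $s$ have poles bounded by $B$. So the $b_l$ have poles bounded by
$2jB$. At the lift of a periodic point $\xi-s=y$, so $\sum b_ly^l$ vanishes on
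$\cP\setminus\Sigma'$.

The tuples $(b_l)$ with these two properties thus form a non-zero finite
dimensional vector space. It is preserved by
$(b_l)\mapsto(\zeta^{-l}R^*b_l)$, because $\cP$ is $R$-invariant. Take an
eigenvector.
\end{proof}

\subsection{The solutions are isolated.}
The analogue of the next lemma for a torus is a result of Corvaja, Masser and
Zannier \cite{CMZ}.

\begin{lem}\label{L:isolated}
Let $b_0,\dots,b_j$ be any meromorphic functions on $X$, not all zero. Away
from $\Sigma'$ and the poles of the $b_l$, the zeros of $\sum b_ly^l$ are
isolated.
\end{lem}

\begin{proof}
Otherwise this real analytic function vanishes on a regular real analytic arc.
On the arc we have $\bar z=S(z)$, for a function $S$ holomorphic near it. The
holomorphic germ $\hat y=S-s$ agrees with $y$ on the arc, so
$\sum b_l\hat y^l=0$ identically. Thus $\hat y$ extends to a meromorphic
function on a compact connected branched cover $\Gamma$ of $X$. We pull
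everything back to $\Gamma$ without changing notation.

The meromorphic form $\theta=d\hat y+ds$ on $\Gamma$ equals $dS$ near the arc.
The difference $\theta-\bar\omega=d(\hat y-y)$ has no periods. A holomorphic
form cannot be cohomologous to a non-zero antiholomorphic form, so it suffices
to show that $\theta$ is holomorphic.

Put $h=\theta/\omega$, which equals $S'$ near the arc. If $h$ is constant we
are done, so suppose it is not. Let $\iota(z)=\overline{S(z)}$ be the Schwarz
reflection in the arc. It satisfies $\iota^*\bar\omega=\theta$, and
differentiating $\iota\circ\iota=\mathrm{id}$ gives
$h\cdot(\bar h\circ\iota)=1$. On the conjugate Riemann surface $\bar\Gamma$, the
function $\bar h$ is meromorphic and the form $\bar\omega$ is holomorphic. So
the graph of $\iota$ is a germ of the algebraic curve
$$\{(x,x')\in\Gamma\times\bar\Gamma:\ h(x)\,\bar h(x')=1\}.$$
On the normalization of the component containing this germ, the pullback of
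$\theta$ from $\Gamma$ equals the pullback of $\bar\omega$ from $\bar\Gamma$,
and so has no poles. This component maps onto $\Gamma$. Hence $\theta$ is
holomorphic.
\end{proof}

\subsection{Counting on the sphere.}
A \emph{Pfaffian chain} of length $m$ and degree $d$ on $\bR^2$ is a sequence
of real analytic functions $g_1,\dots,g_m$ such that each partial derivative of
$g_i$ is a polynomial of degree at most $d$ in the coordinates and
$g_1,\dots,g_i$.

\begin{thm}[Khovanskii \cite{Kho}; see {\cite[Corollary 3.3]{GV}}]\label{T:Kho}
For such a chain with $d\geq 1$, the zero set in $\bR^2$ of a polynomial of
degree at most $d$ in the coordinates and $g_1,\dots,g_m$ has at most
$C_md^{m+2}$ connected components, where $C_m$ depends only on $m$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:unfold}]
The set $\cP$ is finite by Theorem \ref{T:main}. Choose a coordinate $\tau$ on
the sphere $X/\langle R\rangle$ in which the images of the points of
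$\cP\cup\Sigma'$ are finite and distinct images have distinct imaginary parts.
Let $\tau_1,\dots,\tau_n$ be the images of the vertices. Then
$$\omega=\phi\,d\tau,\qquad\phi=\mathrm{const}\cdot\prod_i(\tau-\tau_i)^{\alpha_i-1}.$$
Here $\phi$ is a meromorphic function on $X$ with $R^*\phi=\zeta\phi$. Its
degree is at most $2g-2+2k\le kn$.

Take $\psi=\sum b_ly^l$ from Lemma \ref{L:eq}, and choose $l_0$ with
$b_{l_0}\ne0$. Each $b_l$ has degree at most $2jk(n-2)$. In particular the zeros
of $b_{l_0}$ off $\Sigma'$ form $O(jn)$ orbits. We set aside these orbits and
the $n$ orbits in $\Sigma'$. We have
$$\frac{\phi^{l_0}}{b_{l_0}}\,\psi=\sum_l\frac{b_l}{b_{l_0}}\,\phi^{l_0-l}\,(\phi y)^l.$$
The coefficients of the powers of $\phi y$ are $R$-invariant, so they are
rational functions of $\tau$, of degree at most $5jn$. Clearing denominators, we
find that the remaining periodic points are zeros of
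$$G=\sum_{l\le j}p_l(\tau)\,(\phi y)^l,$$
where the $p_l$ are polynomials of degree $O(j^2n)$, not all zero. By Lemma
\ref{L:isolated} these zeros are isolated.

The quadratic differential $\omega\,ds$ is $R$-invariant and has at most double
poles, all on $\Sigma'$. So it equals $\varrho(\tau)\,d\tau^2$, where $\varrho$
is a polynomial of degree at most $2n$ divided by $\prod(\tau-\tau_i)^2$. Hence
\begin{equation}\label{E:ode}
\frac{d\phi}{\phi}=\sum_i\frac{\alpha_i-1}{\tau-\tau_i}\,d\tau,\qquad
dy=\bar\phi\,d\bar\tau-\varrho\,\phi^{-1}d\tau.
\end{equation}

The horizontal lines through the $\tau_i$ cut the plane into $n+1$ open strips
and half-planes, whose union contains the images of the remaining periodic
points. Fix one of these regions and one sheet of $X$ over it. Identify the
region with $\bR^2$ by letting $\operatorname{Re}\tau=x_1$ and letting
$\operatorname{Im}\tau$ be an affine function of $e^{x_2}$ or of
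$1/(1+e^{x_2})$. On the region each $\arg(\tau-\tau_i)$ stays in an interval of
length $\pi$, and $|\alpha_i-1|<1$. So for a suitable constant $\vartheta_0$,
the function $\vartheta=(\arg\phi-\vartheta_0)/n$ takes values in
$(-\pi/2,\pi/2)$. We claim that
$$\operatorname{Im}\tau,\quad\prod_i|\tau-\tau_i|^{-2},\quad|\phi|,\quad
|\phi|^{-1},\quad\tan\vartheta,\quad\cos\vartheta,\quad
\operatorname{Re}y,\quad\operatorname{Im}y$$
is a Pfaffian chain of degree $O(n)$. The condition is clear for the first two
functions. By \eqref{E:ode}, the coefficients of $d\log|\phi|$ and $d\vartheta$
are polynomials of degree $O(n)$ in $x_1$ and those two functions. This gives
the condition for the next four. For the last two, use \eqref{E:ode} and
$$\phi^{\pm1}=e^{\pm i\vartheta_0}\,|\phi|^{\pm1}\,
(\cos\vartheta)^n\,(1\pm i\tan\vartheta)^n.$$

The same formula shows that $|G|^2$ is a polynomial of degree
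$O(j^2n)=O(n^7)$ in $x_1$ and this chain. By Theorem \ref{T:Kho} with $m=8$, it
has $O(n^{70})$ isolated zeros on the chosen sheet. Each orbit lying over the
region meets that sheet. Summing over the $n+1$ regions completes the proof.
\end{proof}

\begin{thebibliography}{LMW}

\bibitem[Ap1]{Api1} P.~Apisa, \emph{$GL_2\mathbb R$-invariant measures on marked
strata: generic marked points, Earle--Kra for strata, and illumination},
Geom. Topol. \textbf{24} (2020).

\bibitem[Ap2]{Api2} P.~Apisa, \emph{Periodic points in genus two: holomorphic
sections over Hilbert modular varieties, Teichm\"uller dynamics, and billiards},
arXiv:1710.05505.

\bibitem[AW]{AW} P.~Apisa and A.~Wright, \emph{Marked points on translation
surfaces}, Geom. Topol. \textbf{25} (2021); arXiv:1708.03411.

\bibitem[Bui]{Bui} A.~Buium, \emph{On a question of B.~Mazur}, Duke Math. J.
\textbf{75} (1994).

\bibitem[CMZ]{CMZ} P.~Corvaja, D.~Masser and U.~Zannier, \emph{Sharpening
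`Manin--Mumford' for certain algebraic groups of dimension 2}, Enseign. Math.
\textbf{59} (2013).

\bibitem[dWT]{dWT} J.~C.~F.~de Winter and G.~W.~Tokarsky, \emph{Unilluminable
rooms: minimal examples, classifications and exceptions}, arXiv:2611.13226.

\bibitem[EFW]{EFW} A.~Eskin, S.~Filip and A.~Wright, \emph{The algebraic hull of
the Kontsevich--Zorich cocycle}, Ann. of Math. \textbf{188} (2018).

\bibitem[EM]{EM} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary
measures for the $SL(2,\mathbb R)$ action on moduli space}, Publ. Math. IH\'ES
\textbf{127} (2018).

\bibitem[EMM]{EMM} A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation,
equidistribution, and orbit closures for the $SL(2,\mathbb R)$ action on moduli
space}, Ann. of Math. \textbf{182} (2015).

\bibitem[Fi1]{Fi1} S.~Filip, \emph{Semisimplicity and rigidity of the
Kontsevich--Zorich cocycle}, Invent. Math. \textbf{205} (2016).

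\bibitem[Fi2]{Fi2} S.~Filip, \emph{Splitting mixed Hodge structures over affine
invariant manifolds}, Ann. of Math. \textbf{183} (2016); arXiv:1311.2350.

\bibitem[Fre]{Fre} S.~Freedman, \emph{Periodic points of Prym eigenforms},
arXiv:2210.13503.

\bibitem[GV]{GV} A.~Gabrielov and N.~Vorobjov, \emph{Complexity of computations
with Pfaffian and Noetherian functions}, in Normal forms, bifurcations and
finiteness problems in differential equations, Kluwer, 2004.

\bibitem[GHS]{GHS} E.~Gutkin, P.~Hubert and T.~Schmidt, \emph{Affine
diffeomorphisms of translation surfaces: periodic points, Fuchsian groups, and
arithmeticity}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003).

\bibitem[Iwa]{Iwa} H.~Iwaniec, \emph{On the problem of Jacobsthal},
Demonstratio Math. \textbf{11} (1978).

\bibitem[JS]{JS} G.~Jones and H.~Schmidt, \emph{A Manin--Mumford theorem for the
maximal compact subgroup of a universal vectorial extension of a product of
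elliptic curves}, arXiv:1801.04236.

\bibitem[Kho]{Kho} A.~G.~Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr.
\textbf{88}, Amer. Math. Soc., 1991.

\bibitem[LMW]{LMW} S.~Leli\`evre, T.~Monteil and B.~Weiss, \emph{Everything is
illuminated}, Geom. Topol. \textbf{20} (2016).

\bibitem[LSW]{LSW} N.~Looper, J.~Silverman and R.~Wilms, \emph{A uniform
quantitative Manin--Mumford theorem for curves over function fields},
arXiv:2101.11593.

\bibitem[Man]{Man} Yu.~I.~Manin, \emph{Rational points on algebraic curves over
function fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963).

\bibitem[MW]{MW} M.~Mirzakhani and A.~Wright, \emph{Full-rank affine invariant
submanifolds}, Duke Math. J. \textbf{167} (2018).

\bibitem[M\"ol]{Mol} M.~M\"oller, \emph{Periodic points on Veech surfaces and the
Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. \textbf{165}
(2006); arXiv:math/0410262.

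\bibitem[Shi]{Shi} Y.~Shinomiya, \emph{Veech surfaces and their periodic points},
Conform. Geom. Dyn. \textbf{20} (2016).

\bibitem[Wol]{Wol} A.~Wolecki, \emph{Illumination in rational billiards},
arXiv:1905.09358.

\bibitem[Wri]{Wri} A.~Wright, \emph{The field of definition of affine invariant
submanifolds of the moduli space of abelian differentials}, Geom. Topol.
\textbf{18} (2014).

\end{thebibliography}

\end{document}
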